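\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\ve{\varepsilon}

\begin{document}
\title[Source solutions of fractal Burgers equation]{Estimates uniform in the mass for source solutions of fractal Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equation $u_t-\Delta^{\alpha/2}u+b\cdot\nabla(u|u|^q)=0$ in $\RR^d$, with $\alpha\in(1,2)$, $q>0$ and $b\neq0$, has a nonnegative source solution exactly when $(d-1)q<\alpha$. In this whole range we prove two-sided estimates with constants independent of the time, the mass and $b$. They hold outside a ball of arbitrarily small relative radius around the front of the solution. They yield the exact order of both best constants in the comparison with the $\alpha$-stable density. For $d=1$ and $q=\alpha-1$ we also describe the front, and the estimates hold at every point.
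\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$, $\alpha\in(1,2)$ and $q>0$. This paper concerns nonnegative solutions $u_M$ of
\begin{equation}\label{eq:problem}
\left\{\begin{array}{l}u_t-\Delta^{\alpha/2}u+b\cdot\nabla(u|u|^q)=0,\qquad t>0,\ x\in\RR^d,\\
u(0,\cdot)=M\delta_0,\end{array}\right.
\end{equation}
where $M>0$ and $b\in\RR^d\setminus\{0\}$. They are called source solutions. We write $p(t,x)$ for the heat kernel of the fractional Laplacian $\Delta^{\alpha/2}$.

For the critical exponent $q=q_0:=(\alpha-1)/d$, the source solution was constructed by Biler, Karch and Woyczy\'nski \cite{BKW1}. Brandolese and Karch \cite{BK} bounded it from above by a multiple of $p$ when $M$ is small. Jakubowski and Serafin \cite{JS1} then proved, for every $M$, that
\begin{equation}\label{eq:JS}
C^{-1}p(t,x)\le u_M(t,x)\le Cp(t,x),\qquad C=C(d,\alpha,M,b).
\end{equation}
They obtained analogous comparisons with the linear flow for integrable data when $q=q_0$, for bounded integrable data when $q>q_0$ \cite{JS2}, and for homogeneous singular data \cite{JS3}. In these results the constants depend on the data, and the effect of the nonlinearity is hidden in them. The regime in which convection dominates was studied by Ignat and Stan \cite{IS} and by Endal, Ignat and Quir\'os \cite{EIQ}, who identified large-time limits in $L^p$ norms.

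Our aim is to find estimates whose constants do not depend on $M$ and $b$, and to do so for all $q$. After a rotation, $|b|^{1/q}u$ solves \eqref{eq:problem} with $b=e_1=(1,0,\dots,0)$ and mass $|b|^{1/q}M$. Moreover,
\begin{equation}\label{eq:scaling}
u_M(t,x)=t^{-\frac{\alpha-1}{\alpha q}}u_{M'}(1,t^{-1/\alpha}x),\qquad M'=Mt^{\frac{\alpha-1-dq}{\alpha q}}.
\end{equation}
Hence an estimate for $b=e_1$ and $t=1$ which is uniform in $M$ covers all $b$ and $t$.

Put $n=d-1$. For $nq<\alpha$ let
$$
\theta=\frac{\alpha}{n+\alpha},\qquad \gamma=\frac{\alpha-nq}{\alpha(1+q)},\qquad \beta=\frac{\theta-q}{\alpha\gamma q},\qquad r=M^{\frac q{1+q}},\qquad h=M^{\frac1{1+q}},
$$
and
$$
\varrho(R)=\begin{cases}(r/R)^\beta,&q<\theta,\\ \log^{1/\alpha}(e+r/R),&q=\theta,\\ 1,&q>\theta,\end{cases}
\qquad
\ell=\begin{cases}r^{\beta/(1+\beta)},&q<\theta,\\ \log^{1/\alpha}(e+r),&q=\theta,\\ 1,&q>\theta.\end{cases}
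$$
Let $\delta(x)$ be the distance from $x$ to the half-line $\{se_1:s\ge0\}$, and set
\begin{equation}\label{def:Psi}
\Psi(x)=(\ell+|x|)^{1/q}\left(1+\frac{\delta(x)}{\varrho(\ell+|x|)}\right)^{-n-\alpha}.
\end{equation}
Along the half-line, $\Psi$ grows like the $N$-wave of the inviscid equation. Across it, $\Psi$ decays like an $n$-dimensional stable density of width $\varrho$. The constants implicit in $\ls$ and $\approx$ depend only on $d,\alpha,q$ and on any parameters shown as subscripts. The main result is the following.

\begin{theorem}\label{mainthm}
Let $b=e_1$. Problem \eqref{eq:problem} has a nonnegative solution if and only if $(d-1)q<\alpha$. In that case the solution is unique and has the following properties.
\begin{enumerate}
\item[(i)] If $M\le1$, then $u_M(1,x)\approx Mp(1,x)$ for all $x\in\RR^d$.
\item[(ii)] If $M\ge1$, there is a number $\xi\approx r$ such that, for every $\ve>0$ and $|x-\xi e_1|\ge\ve r$,
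$$
u_M(1,x)\approx_\ve\begin{cases}\Psi(x),&|x|\le\xi,\\ Mp(1,x),&|x|>\xi.\end{cases}
$$
In addition, $Mp(1,x)\ls u_M(1,x)\ls\Psi(x)$ whenever $\xi/2\le|x|\le2\xi$.
\end{enumerate}
\end{theorem}

This determines the order of the best constants in \eqref{eq:JS}.

\begin{cor}\label{cor:const}
Let $(d-1)q<\alpha$. For $b=e_1$ and $M\ge1$,
$$
\sup_x\frac{u_M(1,x)}{Mp(1,x)}\approx r^{n+\alpha},\qquad \inf_x\frac{u_M(1,x)}{Mp(1,x)}\approx\frac{\ell^{1/q}}M.
$$
In particular, \eqref{eq:JS} holds for all $t>0$ only if $q=q_0$. For $q=q_0$ and all $M,b,t$,
$$
\sup_x\frac{u_M(t,x)}{Mp(t,x)}\approx1+|b|^dM^{\alpha-1},\qquad
\inf_x\frac{u_M(t,x)}{Mp(t,x)}\approx\left(1+|b|^dM^{\alpha-1}\right)^{-\frac1\alpha-\frac1{d-1+\alpha}}.
$$
\end{cor}

One cannot take $\ve=0$ in Theorem \ref{mainthm}. Indeed, $u_M(1,\cdot)$ is continuous, while the comparison function drops at $\xi e_1$ by a factor of order $r^{n+\alpha}$. In the one-dimensional setting of \cite{JS1} we also resolve this transition.

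\begin{theorem}\label{thm:1d}
Let $d=1$, $q=\alpha-1$, $b=1$ and $M\ge1$, so that $h=M^{1/\alpha}$, $r=h^{\alpha-1}$ and $\ell=r^{2-\alpha}$. There is a number $\xi_0\approx r$ such that
$$
u_M(1,x)\approx\begin{cases}
M|x|^{-1-\alpha},&x\le-r,\\
M^{2-\alpha}(\ell+|x|)^{-1},&-r\le x\le0,\\
(\ell+x)^{1/(\alpha-1)},&0\le x\le\xi_0,\\
h\,\big(1+h(x-\xi_0)\big)^{1-\alpha}(r/x)^2,&x\ge\xi_0.
\end{cases}
$$
\end{theorem}

For other $d$ and $q$ we do not obtain matching bounds inside the ball $B(\xi e_1,\ve r)$.

Instead of iterating the Duhamel formula, we combine barriers with backward stochastic characteristics. Several ingredients have precedents. The identity \eqref{eq:marginal} is used in \cite{JS3}. Inequality \eqref{eq:LY} is a nonlocal relative of the gradient bounds for viscous Hamilton--Jacobi equations in \cite{BL}. The uniqueness proof compares shifted primitives, as was done for the Laplacian in \cite{EVZ,C}; the threshold $2/(d-1)$ appears in that setting, and \cite{EIQ} treats the nonlocal limit equations. Our use of the mass at a contact point is in the spirit of the nonlinear maximum principle of \cite{CV}. A probabilistic approach to equations of this type was developed in \cite{JMW}. Finally, $1+\theta$ and $1+\alpha/n$ are the two critical exponents of the fractional heat equation with absorption in $\RR^n$, see \cite{CVW}.

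Section 2 collects the basic tools. In Section 3 we construct $u_M$ and bound it far from the origin. Sections 4 and 5 contain the upper and lower estimates behind the front. In Section 6 we locate the front and prove Theorem \ref{mainthm} and Corollary \ref{cor:const}. Theorem \ref{thm:1d} is proved in Section 7.

\section{Preliminaries}

\subsection{Notation}
From now on $b=e_1$ and $L=\Delta^{\alpha/2}$. We write $x=(z,y)\in\RR\times\RR^n$. When $d=1$, the space $\RR^n$ is the single point $y=0$ with unit measure. The constants $c,C$ may change from line to line, while numbered constants are fixed. ``For large $r$'' means ``for $r\ge r_0$'', where $r_0$ depends only on $d,\alpha,q$ and on the parameters fixed in the statement at hand.

\subsection{Properties of $p(t,x)$}
Let $S$ be the isotropic $\alpha$-stable process, $P_t$ its semigroup and $\nu(w)=c_{d,\alpha}|w|^{-d-\alpha}$ its L\'evy density. We have (see \cite[Section 2.2]{JS3})
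\begin{equation}\label{est:p}
p(t,x)\approx\frac t{(t^{1/\alpha}+|x|)^{d+\alpha}},\qquad |\nabla^kp(t,x)|\ls\frac{p(t,x)}{(t^{1/\alpha}+|x|)^k},\quad k=1,2.
\end{equation}
By scaling, also $|\partial_tp|\ls p/t$. The last $n$ coordinates of $S$ form a stable process $\bar S$. Its density $\bar p$ satisfies \eqref{est:p} with $n$ in place of $d$, and $\bar p\equiv1$ if $d=1$.

Suppose that $f\le g$ on $B(x,\rho)$, $f(x)=g(x)$ and $g$ is $C^2$ on this ball. Taylor's formula and the symmetry of $\nu$ give
\begin{equation}\label{eq:touch}
Lf(x)\le C\rho^{2-\alpha}\sup_{B(x,\rho)}|\nabla^2g|+\int_{|w|>\rho}\big(f(x+w)-f(x)\big)\nu(w)\,dw.
\end{equation}

\subsection{Duhamel formula}
By a solution we mean a nonzero function $u\ge0$ such that $\|u(t)\|_1+\|u(t)\|_\infty$ is locally bounded on $(0,\infty)$ and
\begin{equation}\label{eq:Duhamel}
u(t)=P_{t-s}u(s)-\int_s^t\partial_zP_{t-\sigma}\big[u(\sigma)^{1+q}\big]\,d\sigma,\qquad0<s<t.
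\end{equation}
It solves \eqref{eq:problem} if $\int u(t,x)f(x)dx\to Mf(0)$ as $t\to0$ for all bounded continuous $f$. For $q=q_0$ this class contains the solution considered in \cite{BKW1,JS1}. We use the following known fact: each nonnegative datum in $L^1\cap L^\infty$ generates a unique bounded solution, for which \eqref{eq:Duhamel} holds also with $s=0$, and ordered data generate ordered solutions (\cite[Theorem 3.1 and Corollary 3.1]{BKW2}; see also \cite[Sections 1 and 2.3]{JS3}).

Solutions are classical, by the usual bootstrap. Each application of \eqref{eq:Duhamel} raises the H\"older exponent by any amount less than $\alpha-1$, and the map $u\mapsto u^{1+q}$ preserves $C_b^\sigma$ for $\sigma<1+(q\wedge1)$. So on each strip $[s,t]\times\RR^d$, $s>0$, the function $u$ is bounded in $C_b^\sigma(\RR^d)$ for some $\sigma>\alpha$, and $u_t,\nabla u,Lu$ are bounded and continuous. The bounds are controlled by the supremum of $u$ on a larger strip. Since $u\in C((0,\infty);L^1)$, it follows that $u\to0$ as $|x|\to\infty$, uniformly on strips. Also $u>0$, because at a zero we would have $0=u_t=Lu>0$.

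For $\chi\in C_b^2(\RR^d)$, formula \eqref{eq:Duhamel} gives
\begin{equation}\label{eq:weak}
\frac d{dt}\int u\chi\,dx=\int uL\chi\,dx+\int u^{1+q}\partial_z\chi\,dx.
\end{equation}
In particular the mass $M=\int u\,dx$ is constant. Integrating \eqref{eq:Duhamel} in $z$, we get
$$\int u(t,z,y)\,dz=\int\bar p(t-s,y-y')u(s,z',y')\,dz'dy'.$$
This holds first for almost every $y$ and then, the right side being bounded, for every $y$. Letting $s\to0$, we see that $\int u\,dz\le M\bar p(t,0)$ for every solution, and that source solutions satisfy
\begin{equation}\label{eq:marginal}
\int_\RR u(t,z,y)\,dz=M\bar p(t,y).
\end{equation}

\begin{lemma}\label{lem:non}
If $nq\ge\alpha$, then \eqref{eq:problem} has no solution.
\end{lemma}
\begin{proof}
Let $u$ be a source solution. By \eqref{eq:weak} with $\chi=\arctan z$, we have $\int_0^1\int_{|z|<1}u^{1+q}dx\,dt<\infty$. By \eqref{eq:marginal} and the initial condition, for small $t$ at least half of the mass lies in $\{|z|<1,\ |y|<Ct^{1/\alpha}\}$. H\"older's inequality then gives $\int_{|z|<1}u^{1+q}dx\gs M^{1+q}t^{-nq/\alpha}$. Hence $nq<\alpha$.
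\end{proof}

In the rest of the paper $nq<\alpha$, so that $0<\gamma<1$. We put
$$
r(t)=rt^\gamma,\qquad h(t)=\big(r(t)/t\big)^{1/q}.
$$
Then $h(1)=h$, $h(t)^{1+q}=Mt^{-1-n/\alpha}$ and $h(t)r(t)t^{n/\alpha}=M$.

\subsection{Characteristics}
Let $v(t,x)$ be continuous, bounded on strips and locally Lipschitz in $x$. Given $(t,x)$, the equation
\begin{equation}\label{eq:X}
X_s=x+S_s-e_1\int_0^sv(t-\sigma,X_\sigma)\,d\sigma,\qquad0\le s<t,
\end{equation}
has a unique solution for each path of $S$. If $u$ is a solution and $v=(1+q)u^q$, we call $X$ the characteristic of $u$ from $(t,x)$. We denote $U(t,z,y)=\int_{-\infty}^zu(t,z',y)\,dz'$.

\begin{lemma}\label{lem:char}
For every solution $u$, every $v$ as above and $0<s<t$,
\begin{equation}\label{eq:U}
U(t,x)=\EE\, U(t-s,X_s)+\EE\int_0^s(vu-u^{1+q})(t-\sigma,X_\sigma)\,d\sigma.
\end{equation}
If $X$ is the characteristic of $u$, then $u(t-s,X_s)$ is a martingale and
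\begin{equation}\label{eq:LYloc}
qs\,u(t,x)^{1+q}\le U(t,x)-\EE\, U(t-s,X_s).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal L=\partial_t-L+v\partial_z$. If $f$ has the regularity of $u$, then
$$f(t-s,X_s)+\int_0^s\mathcal Lf(t-\sigma,X_\sigma)\,d\sigma$$
is a martingale, by It\^o's formula and mollification. For $f=\int_{z-a}^zu\,dz'$ we have $\mathcal Lf=vu-u^{1+q}-vu_a+u_a^{1+q}$, where $u_a(t,x)=u(t,x-ae_1)$. As $a\to\infty$, $u_a\to0$ boundedly, and \eqref{eq:U} follows. If $v=(1+q)u^q$, then $\mathcal Lu=0$ and $vu-u^{1+q}=qu^{1+q}$. Now \eqref{eq:LYloc} follows from \eqref{eq:U} and Jensen's inequality.
\end{proof}

\section{Existence of $u_M$ and its behaviour at infinity}

\begin{lemma}\label{lem:sup}
Every solution of mass $M$ satisfies
\begin{equation}\label{eq:LY}
qt\,u(t,x)^{1+q}\le U(t,x)
\end{equation}
and $u(t,x)\ls h(t)\wedge Mt^{-d/\alpha}$.
\end{lemma}
\begin{proof}
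Letting $s\to t$ in \eqref{eq:LYloc} gives \eqref{eq:LY}. Since $U\le M\bar p(t,0)$, we get $u\ls h(t)$.

For the second bound we may assume that $u$ is bounded, by shifting the time and then letting the shift tend to $0$. Suppose that $u$ reaches $KMt^{-d/\alpha}$ for the first time at $(t,x)$. There $\nabla u=0$ and $Lu=u_t\ge-du/(\alpha t)$. On the other hand, \eqref{eq:touch} gives $Lu\le CM\rho^{-d-\alpha}-c\rho^{-\alpha}u$. With $\rho^\alpha=c\alpha t/(2d)$ this is a contradiction if $K$ is large.
\end{proof}

We fix $C_1\ge1$ such that, with $\lambda(t)=C_1r(t)$, all solutions of mass $M$ satisfy
\begin{equation}\label{eq:speed}
(1+q)u(t,x)^q\le\lambda'(t).
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $u$ be a solution of mass $M$, and let $\mu>0$ be continuous and piecewise $C^1$ on $(0,t_0]$, with left derivative $\mu'$. Let $D=|x|-\mu(t)$ or $D=z-\mu(t)$. Assume that $(1+q)u^q\le\mu'$ on $\{D>0\}$ and that $\sup_{\{x:D>0\}}u(t,x)\to0$ as $t\to0$. Then $u\ls MtD^{-d-\alpha}$ on $\{D>0,\ t\le t_0\}$.
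\end{lemma}
\begin{proof}
Let $g=KMtD^{-d-\alpha}+\ve$ on $\{D>0\}$, where $\ve>0$. We have $u<g$ for small $t$. For the remaining $t$, the same holds if $|x|$ is large or $D$ is small. So if $u<g$ fails, there is a first contact point $(t,x)$. At this point
$$
Lu=u_t+(1+q)u^qu_z\ge g_t-\mu'|\nabla g|=KMD^{-d-\alpha}.
$$
Moreover $g=u\ls Mt^{-d/\alpha}$, so $tD^{-\alpha}\ls K^{-\alpha/(d+\alpha)}$. By \eqref{eq:touch} with $\rho=D/2$,
$$
Lu\le C(KtD^{-\alpha}+1)MD^{-d-\alpha}\le C\big(K^{d/(d+\alpha)}+1\big)MD^{-d-\alpha}.
$$
This is impossible for large $K$, independently of $\ve$. We let $\ve\to0$.
\end{proof}

\begin{prop}\label{prop:exist}
Problem \eqref{eq:problem} has a unique solution $u_M$. It is nondecreasing in $M$, satisfies \eqref{eq:scaling}, and
\begin{gather}
u_M(t,x)\ls Mt|x|^{-d-\alpha},\qquad|x|\ge2\lambda(t),\label{eq:far}\\
\int_{\RR^n}\sup_zu_M(t,z,y)\,dy\ls h(t)t^{n/\alpha}=M/r(t).\label{eq:section}
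\end{gather}
\end{prop}
\begin{proof}
Let $\psi$ be a smooth probability density supported in $B(0,1)$, and let $u^\ve$ be the solution with datum $M\ve^{-d}\psi(x/\ve)$. Lemma \ref{lem:barrier} applies to $u^\ve$ with $D=|x|-\lambda(t)-\ve$. By Lemma \ref{lem:sup}, the functions $u^\ve$ are uniformly bounded and equicontinuous on strips. Hence a subsequence converges locally uniformly, and in $L^1$ for each $t$, to a solution of mass $M$ satisfying \eqref{eq:far}. Since $\lambda(0+)=0$, the limit solves \eqref{eq:problem}.

Next, let $u$ and $\tilde u$ be solutions with initial values $M\delta_0$ and $M\delta_{-2\ve e_1}$, respectively. Put $v=(1+q)\int_0^1(\sigma u+(1-\sigma)\tilde u)^qd\sigma$, so that $v(u-\tilde u)=u^{1+q}-\tilde u^{1+q}$. By \eqref{eq:U},
$$(U-\tilde U)(t,x)=\EE(U-\tilde U)(s,X_{t-s}),\qquad0<s<t.$$
Both solutions satisfy \eqref{eq:marginal}. Considering $z\le-\ve$ and $z>-\ve$ separately, we get
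$$
(U-\tilde U)(s,z,y)\le F(s,y):=\int_{-\infty}^{-\ve}u(s,z',y)\,dz'+\int_{-\ve}^\infty\tilde u(s,z',y)\,dz'.
$$
The last $n$ coordinates of $X_{t-s}$ are $y+\bar S_{t-s}$. Thus $(U-\tilde U)(t,x)\le\bar p(t-s,0)\|F(s,\cdot)\|_1$, which tends to $0$ as $s\to0$. Consequently, any two solutions of \eqref{eq:problem} satisfy $U_1(t,z,y)\le U_2(t,z+2\ve,y)$ for all $\ve>0$, so they coincide. Uniqueness gives \eqref{eq:scaling}, and monotonicity in $M$ is inherited from $u^\ve$.

Finally, \eqref{eq:LY} and \eqref{eq:marginal} give $u_M\ls h(t)(1+t^{-1/\alpha}|y|)^{-(n+\alpha)/(1+q)}$. Since $(n+\alpha)/(1+q)>n$, this implies \eqref{eq:section}.
\end{proof}

From now on $u=u_M$.

\section{Upper estimates}

We begin with some auxiliary functions. For $t,R>0$ let
\begin{gather*}
H(t,R)=\left(\frac{r(t)\wedge R}t\right)^{1/q},\qquad A(t,R)=\left(\int_0^tH(s,R)^\theta ds\right)^{1/\theta},\\
\varrho(t,R)=\left((t/R)^{1/q}A(t,R)\right)^{1/(n+\alpha)}.
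\end{gather*}
Note that $\varrho(t,R)$ is increasing in $t$ and nonincreasing in $R$.

\begin{lemma}\label{lem:A}
The following statements hold.
\begin{enumerate}
\item[(i)] $\partial_tA=\theta^{-1}H^\theta A^{1-\theta}\ge t^{n/\alpha}H$.
\item[(ii)] $A(t,kR)\ls k^{1/\theta}A(t,R)$ for $k\ge1$.
\item[(iii)] $\varrho(t,R)\ge t^{1/\alpha}$ if $R\le r(t)$, and $\varrho(t,R)\approx t^{1/\alpha}$ if $R\approx r(t)$. Moreover, $\varrho(1,R)\approx\varrho(R)$ for $R\ls r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $H$ decreases in $t$, we have $A^\theta\ge tH^\theta$. This gives (i) and the first claim of (iii). Next, $h(s)^\theta=h^\theta s^{-1/(1+q)}$, so $\int_0^th(s)^\theta ds\approx th(t)^\theta$. This gives the second claim of (iii). Let $s_R=(R/r)^{1/\gamma}$, so that $r(s_R)=R$. For $t\ge s_R$,
$$
A(t,R)^\theta\approx R^{\theta/q}\Big(s_R^{1-\theta/q}+\int_{s_R}^ts^{-\theta/q}ds\Big).
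$$
As $\varrho(1,R)^\alpha=R^{-\theta/q}A(1,R)^\theta$, the last claim of (iii) follows.

If $q\ge\theta$, then (ii) follows from $H(t,kR)\le k^{1/q}H(t,R)$. If $q<\theta$, the formulae above give $A(t,R)^\theta\approx h^\theta(t\wedge s_R)^{q/(1+q)}$. It remains to note that $s_{kR}=k^{1/\gamma}s_R$ and $q/((1+q)\gamma)=\alpha q/(\alpha-nq)<1$.
\end{proof}

For $M\ge1$ we have $1\le\ell\ls r$ and $\varrho(\ell)\approx\ell$. So we can fix $C_2\ge1$ with $\varrho(1,\ell)\le C_2\ell$. For $|x|\le2\lambda(1)$ and $R=|x|+C_2\ell$ we then have
\begin{equation}\label{eq:Psi}
1\ls\varrho(1,R)\le R,\qquad\Psi(x)\approx R^{1/q}\left(1+\frac{\delta(x)}{\varrho(1,R)}\right)^{-n-\alpha}.
\end{equation}

Let $u^*(t,z,y)=\sup_{z'\le z}u(t,z',y)$. This function is bounded and continuous on strips. Characteristics drift to the left, so Lemma \ref{lem:char} gives $u(t)\le P_{t-s}u^*(s)$. The right side is nondecreasing in $z$, hence
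\begin{equation}\label{eq:sub}
u^*(t)\le P_{t-s}u^*(s),\qquad0<s<t.
\end{equation}
We define
$$
I(t,R)=\int_0^t\int_{|y|\le R}u^*(s,R,y)\,dy\,ds,\qquad T(t,R)=\int_0^t\int_{\RR^d}\frac{u^*(s,x)}{(R+|x|)^{d+\alpha}}\,dx\,ds.
$$
Both are finite by \eqref{eq:section}. By the monotonicity of $u^*$ in $z$,
\begin{equation}\label{eq:IT}
I(t,R)\ls R^{n+\alpha}T(t,R)\ls\sum_{k\ge0}2^{-k(n+\alpha)}I(t,2^kR).
\end{equation}

\begin{lemma}\label{lem:tail}
If $\delta(x)\ge t^{1/\alpha}$ and $|x|\le2R$, then
$$u^*(t,x)\ls\big(R/\delta(x)\big)^{n+\alpha}\,T(t,R).$$
\end{lemma}
\begin{proof}
Write $\delta=\delta(x)$. Fix a smooth function $0\le\phi\le1$ equal to $1$ on $B(0,1/4)$ and supported in $B(0,1/2)$. For $0<\tau\le t$ put $\varphi(\tau,w)=\phi(w/\delta)p(\tau,w)$ and $k=p-\varphi$. By \eqref{est:p},
$$
|\partial_\tau k|\ls(\delta+|w|)^{-d-\alpha},\qquad|\nabla^jk|\ls\tau(\delta+|w|)^{-d-\alpha-j}\quad(j=0,2),
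$$
and so $\|k(\tau,\cdot)\|_1\ls\tau\delta^{-\alpha}\le1$. Splitting the integral which defines $Lk$ at radius $(\delta+|w|)/2$, we obtain
$$|(L-\partial_\tau)\varphi|=|(L-\partial_\tau)k|\ls(\delta+|w|)^{-d-\alpha}.$$

The function $F(s)=\int u^*(s,x+w)\varphi(t-s,w)\,dw$ is continuous on $(0,t)$, and $F(t-)=u^*(t,x)$. Since $\delta(\cdot)$ is nonincreasing in $z$, \eqref{eq:far} gives $F(0+)=0$. By \eqref{eq:sub} and the symmetry of the semigroup, the upper right Dini derivative of $F$ is at most $\int u^*(s,x+w)(L-\partial_\tau)\varphi(t-s,w)\,dw$. Therefore
$$
u^*(t,x)\ls\int_0^t\int_{\RR^d}\frac{u^*(s,x')}{(\delta+|x'-x|)^{d+\alpha}}\,dx'\,ds.
$$
The part $|x'|>4R$ is $\ls T(t,R)$. On the remaining part we use $u^*(s,z',y')\le u^*(s,4R,y')$ and integrate in $z'$, which gives the bound $C\delta^{-n-\alpha}I(t,4R)$. We conclude by \eqref{eq:IT}, since $T$ decreases in $R$ and $\delta\le2R$.
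\end{proof}

\begin{lemma}\label{lem:cap}
If $R\ge t^{1/\alpha}$, then $u^*(t,R,y)\ls(R/t)^{1/q}+T(t,R)$ for all $y$.
\end{lemma}
\begin{proof}
Let $k=(d+\alpha)\vee(1/q)$. For $0<s\le t$ and $z<2R$ put $D=2R-z$, $\omega=3R/D$ and
$$g(s,x)=K\left((R/s)^{1/q}+T(s,R)\right)(1+\omega^k).$$
It suffices to show that $u<g$ for a large constant $K$. This holds for small $s$, because $u\ls(r(s)/s)^{1/q}$ and $r(0+)=0$. It also holds if $\delta(x)\ge R$. Indeed, then $|x|\le3\delta(x)$, and Lemma \ref{lem:tail} gives $u(s,x)\ls T(s,2\delta(x))\le T(s,R)$.

So if the claim fails, there is a first contact point $(s,x)$, and it satisfies $|x|\le3R$ and $\omega\ge1$. There we have $u^q\ge K^q\omega R/s$ and $u_z=g_z\ge\omega g/(6R)$. Hence
$$
Lu=u_s+(1+q)u^qu_z\ge\left(\frac{K^q\omega^2}6-\frac1q\right)\frac gs+K\omega^k\partial_sT(s,R).
$$
For $|w|>D/2$ we have $R+|x+w|\ls\omega|w|$. Thus \eqref{eq:touch} with $\rho=D/2$, together with $R^\alpha\ge s$, gives
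$$
Lu\le C\omega^\alpha\frac gs+C\omega^{d+\alpha}\partial_sT(s,R).
$$
For large $K$ the two inequalities are incompatible.
\end{proof}

Together, the last two lemmas bound $I$ by a sublinear function of itself, up to a small linear term. This is the main step of the upper estimate.

\begin{prop}\label{prop:upper}
For $M\ge1$ and $|x|\le2\lambda(1)$ we have $u(1,x)\ls\Psi(x)$.
\end{prop}
\begin{proof}
Let $0<t\le1\le R$ and $B=R^{n+\alpha}T(t,R)$. We claim that
\begin{equation}\label{eq:ODE}
\partial_tI(t,R)\ls t^{n/\alpha}H+H^\theta B^{1-\theta}+R^{-\alpha}B.
\end{equation}
If $R\ge r(t)$, this follows from \eqref{eq:section}. Otherwise $H=(R/t)^{1/q}$, and Lemma \ref{lem:cap} gives $u^*(t,R,y)\ls H+T$. For $t^{1/\alpha}\le|y|\le R$, Lemma \ref{lem:tail} improves this to $(H\wedge B|y|^{-n-\alpha})+T$. Since $\int_{\RR^n}(H\wedge B|y|^{-n-\alpha})\,dy\approx H^\theta B^{1-\theta}$, we get \eqref{eq:ODE}.

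For $\Lambda\ge1$ let
$$K=\sup\{I(t,R)/A(t,R):0<t\le1,\ R\ge\Lambda\}.$$
This number is finite by \eqref{eq:section} and Lemma \ref{lem:A}(i), because $h(t)\le r^{1/q}H(t,R)$. As $\alpha>1$, we have $1/\theta<n+\alpha$. So \eqref{eq:IT} and Lemma \ref{lem:A}(ii) give $B\ls KA(t,R)$ for $R\ge\Lambda$. By \eqref{eq:ODE} and Lemma \ref{lem:A}(i),
$$\partial_tI\ls(1+K^{1-\theta})\,\partial_tA+K\Lambda^{-\alpha}A.$$
Integrating in $t$, we obtain $K\le C(1+K^{1-\theta}+K\Lambda^{-\alpha})$ with $C$ independent of $\Lambda$. We fix $\Lambda$ with $C\Lambda^{-\alpha}\le1/2$ and conclude that $K\ls1$. Since $T(1,R)\le\Lambda^{d+\alpha}T(1,\Lambda R)$, it follows that
$$R^{n+\alpha}T(1,R)\ls A(1,R)=R^{1/q}\varrho(1,R)^{n+\alpha},\qquad R\ge1.$$

Now take $R=|x|+C_2\ell$. By Lemma \ref{lem:cap} and \eqref{eq:Psi}, $u(1,x)\ls R^{1/q}$. If $\delta(x)\ge1$, Lemma \ref{lem:tail} also gives $u(1,x)\ls R^{1/q}(\varrho(1,R)/\delta(x))^{n+\alpha}$. In view of \eqref{eq:Psi}, this proves the proposition.
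\end{proof}

\section{Lower estimates}

The first lemma turns lower bounds on the mass into pointwise lower bounds.

\begin{lemma}\label{lem:local}
Let $x=(z,y)$, $R>0$ and $\rho\ge t^{1/\alpha}$. Suppose that
$$\int_0^t\int_{B((\zeta(s),y),\rho)}u(s,x')\,dx'\,ds\ge G$$
for every Lipschitz function $\zeta$ on $[0,t]$ with $\zeta(t)=z$ and $0\le\zeta'\le R/t$. Then
$$u(t,x)\gs(R/t)^{1/q}\wedge G\rho^{-d-\alpha}.$$
\end{lemma}
\begin{proof}
Let $\Lambda\ge1$, $\rho'=(\Lambda+1)\rho$ and $j=\nu(\rho'e_1)\mathbf 1_{B(0,\rho')}\le\nu$. Put $a=\|j\|_1$, so that $at\ls1$. Let $S'$ be the symmetric pure jump L\'evy process with L\'evy density $\nu-j$. Removing the jumps larger than $\Lambda\rho$ and applying Doob's $L^2$ inequality, we get
$$\PP\Big(\sup_{s\le t}|S_s'|>\Lambda\rho\Big)\le Ct(\Lambda\rho)^{-\alpha}\le C\Lambda^{-\alpha}.$$
We fix $\Lambda$ for which this is at most $1/2$.

Let $X$ solve \eqref{eq:X} with $v=(1+q)u^q$ and with $S'$ in place of $S$. The generator of $S'$ is $f\mapsto Lf-j*f+af$. Hence
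$$
Y_s=e^{-as}u(t-s,X_s)+\int_0^se^{-a\sigma}(j*u)(t-\sigma,X_\sigma)\,d\sigma,\qquad0\le s<t,
$$
is a nonnegative martingale. Consider a path with $\sup_{s\le t}|S_s'|\le\Lambda\rho$. If $v(t-s,X_s)>R/t$ for some $s$, then $\sup Y\gs(R/t)^{1/q}$. If not, then $X_s-S_s'=(\zeta(t-s),y)$ with $\zeta$ as in the statement, and so $\sup Y\gs G\rho^{-d-\alpha}$. The lemma follows from the maximal inequality $\PP(\sup Y\ge c)\le u(t,x)/c$, $c>0$.
\end{proof}

\begin{cor}\label{cor:rough}
For all $M$ and $x$ we have $u(1,x)\gs M(1+r+|x|)^{-d-\alpha}$. If $r\le r_0$, then $u(1,x)\approx_{r_0}Mp(1,x)$ on $\RR^d$.
\end{cor}
\begin{proof}
By \eqref{eq:far}, for $s\le1$ at least half of the mass of $u(s)$ lies in $B(0,\rho_0)$, where $\rho_0=C(1+r)$. We apply Lemma \ref{lem:local} with $t=1$, $R=r$, $\rho=|x|+r+\rho_0$ and $G=M/2$, and note that $r^{1/q}=M/r\ge M\rho^{-d-\alpha}$. The upper bound for $r\le r_0$ follows from Lemma \ref{lem:sup} and \eqref{eq:far}.
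\end{proof}

Let $m(t,a)=\int_{z>a}u(t,x)\,dx$. We fix a smooth nondecreasing function $\chi$ of the variable $z$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. By \eqref{eq:weak} with the test function $\chi((z-a-R)/R)$,
\begin{equation}\label{eq:mono}
m(s,a+R)\le m(1,a)+CMR^{-\alpha},\qquad0<s\le1,\ a\in\RR,\ R>0.
\end{equation}

\begin{lemma}\label{lem:flux}
Let $\kappa,\eta\in(0,1)$. For large $r$, if $z\ge\kappa r$, $m(1,z)\ge\eta M$ and $|y|\le r$, then
$$u(1,z,y)\gs_{\kappa,\eta}h(1+|y|)^{-n-\alpha}.$$
\end{lemma}
\begin{proof}
Let $\zeta:[0,1]\to[\kappa r/4,z]$ be Lipschitz and nondecreasing, and put $F(s)=\int u(s,x')\chi(z'-\zeta(s))\,dx'$. Then $F(1)\ge\eta M$. Choose $\tau=\tau(\kappa)>0$ with $2\lambda(\tau)\le\kappa r/8$. By \eqref{eq:far}, $F(\tau)\ls M(\kappa r)^{-\alpha}$ for large $r$. The function $L\chi$ depends only on $z'$ and is $O(|z'|^{-\alpha})$ at infinity, so it is integrable on $\RR$. By \eqref{eq:weak}, \eqref{eq:section} and $\zeta'\ge0$,
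$$F'(s)\le\int u^{1+q}\chi'(z'-\zeta(s))\,dx'+CM/r(s).$$
Hence, for large $r$,
$$\int_\tau^1\int u^{1+q}\chi'(z'-\zeta(s))\,dx'\,ds\ge\eta M/2.$$
Since $u^{1+q}\le M\bar p(s,y')/(qs)$, the part $|y'|>\rho_0$ of this integral is at most $CM\rho_0^{-\alpha}$. We choose $\rho_0=\rho_0(\eta)$ so that this is at most $\eta M/4$. For $s\ge\tau$ we have $u^q\ls_\kappa r$, and therefore
\begin{equation}\label{eq:flux}
\int_0^1\int_{|z'-\zeta(s)|\le1,\ |y'|\le\rho_0}u(s,x')\,dx'\,ds\gs_{\kappa,\eta}M/r=h.
\end{equation}

Now let $\zeta$ be as in Lemma \ref{lem:local} with $t=1$ and $R=z/2$. Put $\rho_1=1+|y|\le2r$. We apply \eqref{eq:flux} to the curves $\zeta-a$, $0\le a\le\kappa\rho_1/8$, and integrate in $a$. This verifies the hypothesis of Lemma \ref{lem:local} with $\rho=2\rho_1+\rho_0$ and $G\gs_{\kappa,\eta}h\rho_1$. As $R^{1/q}\gs_\kappa h$, the assertion follows.
\end{proof}

\begin{lemma}\label{lem:core}
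There is $c_1\in(0,1)$ such that $m(1,c_1r)\ge M/2$ for large $r$. Moreover, if $r(t)\ge t^{1/\alpha}$, then
$$u(t,z,y)\gs(z/t)^{1/q},\qquad0<z\le c_1r(t),\quad|y|\le t^{1/\alpha}.$$
\end{lemma}
\begin{proof}
Letting $s\to0$ in \eqref{eq:mono} with $a=-2R=-c_1r$, we get $m(1,-c_1r)\ge M-CM(c_1r)^{-\alpha}$. By \eqref{eq:section}, the mass of $u(1)$ in $\{|z|\le c_1r\}$ is at most $Cc_1M$. This gives the first claim for small $c_1$.

By \eqref{eq:scaling}, it suffices to prove the second claim for $t=1$ and $M\ge1$. For $z=c_1r$ it follows from Lemma \ref{lem:flux} if $r$ is large, and from Corollary \ref{cor:rough} otherwise. For $c_1\le z<c_1r$ we use $u_M\ge u_{M'}$, where $c_1(M')^{q/(1+q)}=z$. For $z<c_1$ we use $u_M\ge u_1\gs1$.
\end{proof}

We now enlarge the radius in Lemma \ref{lem:core} from $t^{1/\alpha}$ to the order of $\varrho(t,R)$. Put $c_2=c_1/4$.

\begin{prop}\label{prop:lower}
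For large $r$ and $|x|\le c_2r$ we have $u(1,x)\gs\Psi(x)$.
\end{prop}
\begin{proof}
Let $R=|x|+C_2\ell$. Since $\ell/r\to0$, we have $1\le R\le c_1r/2$ for large $r$. Define $s_1\le1/2$ by $c_1r(s_1)=R$, and write $\varrho_s=\varrho(s,R)$. For $s\in[s_1,1]$ we have $s^{1/\alpha}\le\varrho_s\le R\le c_1r(s)$. Note that
$$A(2s_1,R)^\theta-A(s_1,R)^\theta\approx s_1h(s_1)^\theta\gs A(s_1,R)^\theta.$$
So Lemma \ref{lem:A}(i) gives, for $2s_1\le t\le1$,
\begin{equation}\label{eq:occ}
\int_{s_1}^t(R/s)^{1/q}\varrho_s^n\,ds=\theta\big(A(t,R)-A(s_1,R)\big)\gs A(t,R)=(R/t)^{1/q}\varrho_t^{n+\alpha}.
\end{equation}

Let $c_0>0$ be smaller than the constant in the lower bound of Lemma \ref{lem:core}. We call $\kappa\in(0,1]$ admissible if
\begin{equation}\label{eq:adm}
u(s,z',y')\ge c_0(z'/s)^{1/q}\quad\text{for }s_1\le s\le1,\ 0<z'\le R,\ |y'|\le\kappa\varrho_s.
\end{equation}
By Lemma \ref{lem:core}, every $\kappa\le s_1^{1/\alpha}/R$ is admissible.

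Let $\kappa$ be admissible, $2s_1\le t\le1$, $0<z'\le R$, $\kappa\varrho_t\vee t^{1/\alpha}\le\rho\le R$ and $|y'|\le\rho$. For each $\zeta\in[z'/2,z']$, the set $[\zeta-\rho,\zeta+\rho]\cap[z'/4,R]$ has length at least $\rho/4$. By \eqref{eq:adm} and \eqref{eq:occ}, Lemma \ref{lem:local} applies at $(z',y')$, with $z'/2$ and $3\rho$ in place of $R$ and $\rho$, and with $G\gs c_0\kappa^n\rho\,(z'/t)^{1/q}\varrho_t^{n+\alpha}$. Thus
\begin{equation}\label{eq:step}
u(t,z',y')\ge c_3(z'/t)^{1/q}\left(1\wedge c_0\kappa^n(\varrho_t/\rho)^{n+\alpha}\right),
\end{equation}
where $c_3$ does not depend on $c_0$ or $\kappa$. We fix $c_0\le c_3$.

By Lemma \ref{lem:A}(iii), there is $\kappa_0=\kappa_0(d,\alpha,q)\le1/2$ such that $2\kappa_0\varrho_t\le t^{1/\alpha}$ for $t\in[s_1,2s_1]$ and $c_02^{-n-\alpha}\kappa_0^{-\alpha}\ge1$. If $\kappa\le\kappa_0$ is admissible, then so is $2\kappa$. Indeed, at times $t$ with $2\kappa\varrho_t\le t^{1/\alpha}$ we use Lemma \ref{lem:core}, and at the other times we use \eqref{eq:step} with $\rho=2\kappa\varrho_t$. Repeated doubling shows that $\kappa_0$ is admissible.

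We return to $x=(z,y)$. If $z\ge R/2$, then $\delta(x)=|y|$. In this case \eqref{eq:step} with $t=1$, $\kappa=\kappa_0$ and $\rho=|y|\vee\varrho_1$ gives $u(1,x)\gs\Psi(x)$, by \eqref{eq:Psi}.

If $z<R/2$, then $R\le2(\delta(x)+C_2\ell)$. So either $\delta(x)\approx R$, or $R\approx\ell\approx\varrho_1$. In both cases $\Psi(x)\approx R^{1/q}(\varrho_1/R)^{n+\alpha}$. We apply Lemma \ref{lem:local} with $t=1$, this $R$ and $\rho=4R$. All the balls involved contain $B(0,2R)$, so \eqref{eq:adm} and \eqref{eq:occ} allow $G\gs R^{1+1/q}\varrho_1^{n+\alpha}$. Again $u(1,x)\gs\Psi(x)$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

It remains to locate the front. We first show that just beyond a hyperplane which has been crossed by little mass, $u$ is already of the order of $Mp$.

\begin{lemma}\label{lem:ahead}
For each $\ve\in(0,1)$ there is $\eta\in(0,1)$ with the following property. For large $r$, if $a\ge0$ and $m(1,a)\le\eta M$, then
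$$u(1,x)\ls_\ve Mp(1,x),\qquad z\ge a+3\ve r.$$
\end{lemma}
\begin{proof}
Choose $\tau=\tau(\ve)\in(0,1/2)$ with $\lambda(2\tau)\le\ve r/4$. Given $\eta$, for large $r$ we have $\PP(|S_\tau|>\ve r/2)\le\eta$ and, by \eqref{eq:mono}, $m(s,a+\ve r)\le2\eta M$ for all $s\le1$.

Let $2\tau\le t\le1$ and $z\ge a+2\ve r$, and let $X$ be the characteristic from $(t,x)$. Put $V=M\bar p-U=\int_z^\infty u\,dz'$. Since
$$U(t,x)\le M\bar p(t,y)=\EE(U+V)(t-\tau,X_\tau),$$
inequality \eqref{eq:LYloc} gives $q\tau u(t,x)^{1+q}\le\EE V(t-\tau,X_\tau)$. By \eqref{eq:speed} and the concavity of $\lambda$, the drift of $X$ up to time $\tau$ is at most $\lambda(\tau)\le\ve r/4$. So on the event $\{|S_\tau|\le\ve r/2\}$ the first coordinate of $X_\tau$ is at least $a+\ve r$. Consequently,
$$
q\tau u(t,x)^{1+q}\le\bar p(\tau,0)\big(m(t-\tau,a+\ve r)+\eta M\big)\le3\eta\,\bar p(\tau,0)\,h^{1+q}.
$$
We fix $\eta$ so small that this implies $(1+q)u(t,x)^q\le\ve r/4$.

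By this bound, \eqref{eq:speed} and \eqref{eq:far}, Lemma \ref{lem:barrier} applies on $(0,1]$ with
$$D=z-\mu(t),\qquad\mu(t)=a+2\ve r+\lambda(t\wedge2\tau)+\ve rt/4.$$
It gives $u(1,x)\ls M(\ve r)^{-d-\alpha}$ for $z\ge a+3\ve r$. This is the assertion when $|x|\le2\lambda(1)$. For larger $|x|$ we use \eqref{eq:far}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{mainthm}}]
Existence, uniqueness and (i) are contained in Lemma \ref{lem:non}, Proposition \ref{prop:exist} and Corollary \ref{cor:rough}. Let $M\ge1$.

For large $r$ we define $\xi$ by
$$m(1,\xi)=M/r.$$
We have $m(1,c_1r)\ge M/2$ and $m(1,2\lambda(1))\ls Mr^{-\alpha}$, so $c_1r\le\xi\le2\lambda(1)$. For the remaining $r$ we put $\xi=r$. This definition does not involve $\ve$.

Let $0<\ve\le c_2/6$. It suffices to prove the two-sided estimate for $|x-\xi e_1|\ge6\ve r$. If $r$ is bounded by a constant depending on $\ve$, then Corollary \ref{cor:rough} applies, and $\Psi\approx_\ve1\approx_\ve Mp(1,\cdot)$ on $B(0,2\xi)$. So we assume that $r$ is large.

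For $|x|\le c_2r$ we have $u(1,x)\approx\Psi(x)$ by Propositions \ref{prop:upper} and \ref{prop:lower}. For $|x|>2\lambda(1)$ we have $u(1,x)\approx Mp(1,x)$ by \eqref{eq:far} and Corollary \ref{cor:rough}. For the remaining $x$, Corollary \ref{cor:rough} and Proposition \ref{prop:upper} give
\begin{equation}\label{eq:annulus}
hr^{-n-\alpha}\approx Mp(1,x)\ls u(1,x)\ls\Psi(x)\approx h(1+\delta(x))^{-n-\alpha}.
\end{equation}
Together with \eqref{eq:far}, these two results give \eqref{eq:annulus} for all $M\ge1$ and $|x|\approx r$, which is the last statement of the theorem.

If $\delta(x)\ge3\ve r$, the two ends of \eqref{eq:annulus} are comparable. We are left with the points for which $z\ge c_2r/2$, $\delta(x)=|y|<3\ve r$ and $|z-\xi|\ge3\ve r$. Let $\eta$ be given by Lemma \ref{lem:ahead}.

Suppose that $z\ge\xi+3\ve r$. Then $|x|>\xi$. Since $m(1,\xi)\le\eta M$ for large $r$, Lemma \ref{lem:ahead} gives $u(1,x)\ls_\ve Mp(1,x)$.

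Suppose that $z\le\xi-3\ve r$. Then $|x|<\xi$. We claim that $m(1,\xi-3\ve r)>\eta M$. Otherwise Lemma \ref{lem:ahead} would give $M/r=m(1,\xi)\ls_\ve Mr^{-\alpha}$, which is false for large $r$. Hence $m(1,z)>\eta M$, and Lemma \ref{lem:flux} gives $u(1,x)\gs_\ve\Psi(x)$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor:const}}]
By Corollary \ref{cor:rough}, we may assume that $r$ is large. For $|x|\le2\lambda(1)$ we have $u(1,x)\ls h$ and $Mp(1,x)\gs hr^{-n-\alpha}$. Both bounds are attained, up to constants, at $x=c_2re_1$. For larger $|x|$ the ratio $u/(Mp)$ is $\approx1$. This gives the supremum.

Next, $u(1,0)\approx\ell^{1/q}\ls M$, and $u(1,x)\gs Mp(1,x)$ for $|x|\ge c_2r$. For $|x|\le c_2r$ and $R=|x|+C_2\ell$, formula \eqref{eq:Psi} gives
$$
\Psi(x)\gs\frac{A(1,R)}{R^{n+\alpha}}\ge\frac{A(1,\ell)}{R^{n+\alpha}}\approx\ell^{1/q}(\ell/R)^{n+\alpha}\gs\ell^{1/q}p(1,x).
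$$
This gives the infimum.

The reduction to $b=e_1$ and $t=1$ preserves the ratio $u/(Mp)$, and it leads to $r^{1+q}=|b|M^qt^{(\alpha-1-dq)/\alpha}$. This quantity is bounded in $t$ only if $q=q_0$. For $q=q_0$ we have $q<\theta$, $\gamma=1/\alpha$, $\ell=r^{1-q/\theta}$ and $n+\alpha=d(1+q)$. Hence $r^{n+\alpha}=|b|^dM^{\alpha-1}$, and for $r\ge1$ the infimum is comparable to $\ell^{1/q}r^{-1-1/q}=r^{-1-1/\theta}$. For $r\le1$ we use Theorem \ref{mainthm}(i).
\end{proof}

\section{Proof of Theorem \ref{thm:1d}}

Let $d=1$, $q=\alpha-1$ and $f=u(1,\cdot)$. For bounded $r$, the theorem follows from Corollary \ref{cor:rough} with $\xi_0=r$. So let $r$ be large. By \eqref{eq:scaling}, $u(t,x)=t^{-1/\alpha}f(t^{-1/\alpha}x)$, and the equation becomes
\begin{equation}\label{eq:profile}
Lf+Wf'+f/\alpha=0,\qquad W(x)=x/\alpha-\alpha f(x)^q.
\end{equation}
By Proposition \ref{prop:lower}, we can fix $c_4>0$ with $f(c_2r)\ge c_4h$ and $2\alpha^2c_4^q\le c_2$. Let
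$$\xi_0=\max\{x:f(x)\ge c_4h\}.$$
Then $c_2r\le\xi_0\le2\lambda(1)$, the second inequality by \eqref{eq:far}. Moreover,
\begin{equation}\label{eq:W}
x/(2\alpha)\le W(x)\le x/\alpha,\qquad x\ge\xi_0.
\end{equation}

\begin{lemma}\label{lem:behind}
For $0\le x\le\xi_0$ we have $f(x)\approx(\ell+x)^{1/q}$.
\end{lemma}
\begin{proof}
Let $x<\xi_0$, and let $X$ and $\tilde X$ be the characteristics from $(1,x)$ and $(1,\xi_0)$ driven by the same $S$. The difference $\tilde X-X$ is continuous, and it never vanishes by uniqueness in \eqref{eq:X}. Therefore
$$
\xi_0-x\ge\alpha\int_0^{1/2}\EE\big[u(1-s,\tilde X_s)^q-u(1-s,X_s)^q\big]\,ds.
$$
Here $q<1$ and $u(1-s,\cdot)\le Ch$. By the martingale property, $\EE u(1-s,\tilde X_s)^q\ge(Ch)^{q-1}c_4h$ and $\EE u(1-s,X_s)^q\le f(x)^q$. Thus $\xi_0-x\ge2c_5r-f(x)^q$ for some $c_5\in(0,c_2/2)$. Hence $f\approx h$ on $[\xi_0-c_5r,\xi_0]$.

Now we apply Theorem \ref{mainthm} with $\ve=c_5/2$. For $x\ge\xi+\ve r$ it gives $f(x)\ls hr^{-\alpha}$, so $\xi_0\le\xi+\ve r$ for large $r$. Then $\xi_0-c_5r\le\xi-\ve r$, and the same theorem covers the interval $[0,\xi_0-c_5r]$.
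\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:1d}}]
For $-Cr\le x\le0$ and $R=\ell+|x|$ we have $\varrho(R)+|x|\approx R$. Since $\beta=(2-\alpha)/(\alpha-1)$, this gives
$$\Psi(x)\approx R^{1/q-\alpha}(r/R)^{\alpha\beta}=M^{2-\alpha}/R.$$
For $|x|\approx r$ the right side is comparable to $M|x|^{-1-\alpha}$. So the first two estimates follow from Theorem \ref{mainthm}, and the third one is Lemma \ref{lem:behind}.

For the last estimate, put $D=1/h+x-\xi_0$ and
$$g(x)=h(hD)^{1-\alpha}(\xi_0/x)^2,\qquad x\in J:=[\xi_0-1/(2h),\infty).$$
We have $f\approx h\approx g$ on $J\cap(-\infty,\xi_0]$, and $f\approx Mx^{-1-\alpha}\approx g$ for $x\ge4\lambda(1)$. Hence it suffices to bound $K=f(x)/g(x)$ from above, respectively from below, at a point $x\in(\xi_0,4\lambda(1))$ where $f/g$ attains its maximum, respectively minimum, over $J$.

At such a point $f'=Kg'$. By \eqref{eq:profile}, \eqref{eq:W}, $D\ls r$ and $h^{\alpha-1}=r$,
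\begin{equation}\label{eq:Lf}
Lf(x)=Kg(x)\left(\frac{(\alpha-1)W}D+\frac{2W}x-\frac1\alpha\right)\approx\frac{Kg(x)r}D\approx KhD^{-\alpha}.
\end{equation}
The ball $B(x,D/2)$ is contained in $J$, and $|g''|\ls g(x)D^{-2}$ on it.

At a maximum, \eqref{eq:touch} and $f\ls h$ give $Lf(x)\le ChD^{-\alpha}$. Thus $K\ls1$ by \eqref{eq:Lf}.

At a minimum, we apply \eqref{eq:touch} to $-f$ and $-Kg$. By Lemma \ref{lem:behind}, $f\gs h$ on $[\xi_0-1/h-cD,\ \xi_0-1/h]$ for a small constant $c$. The distance from $x$ to the points of this interval lies between $D$ and $(1+c)D$. Since $g(x)\le h$, we get $Lf(x)\ge(c'-CK)hD^{-\alpha}$ with $c'>0$. Thus $K\gs1$ by \eqref{eq:Lf}, and $f\approx g$ on $J$.
\end{proof}

\end{document}
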